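\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uH}{\underline{H}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{On Magnetic Inhibition in Non-resistive Magnetohydrodynamic Fluids: A Short Proof of Global Existence for Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Jiang and S.~Jiang proved that the incompressible, viscous, non-resistive magnetohydrodynamic (MHD) equations on the three-dimensional torus, written in Lagrangian coordinates, have global classical solutions for large initial perturbations, provided that the impressed magnetic field is strong and has a Diophantine direction. We give a short, self-contained proof of this theorem, with the same hypotheses and with all of its decay and stability estimates. The energy method is reduced to two nonlinear estimates. The first covers the orders $0,\ldots,12$ simultaneously. The second, at the highest order, treats the whole nonlinearity, pressure included, as an external force. The same computation shows that the solution differs from that of the linearized equations by the inverse of the field intensity, also in norms with time weights.
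\end{abstract}
\begin{keyword}
Incompressible MHD fluids; large initial data; Diophantine condition; effective velocity; algebraic time-decay.
\end{keyword}
\end{frontmatter}

\section{Introduction}

We study a viscous, incompressible and perfectly conducting fluid in the periodic box $\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$. Its velocity $v$, magnetic field $M$ and total pressure $p$ obey
\begin{equation}\label{mhd}
\begin{cases}
\rho v_t+\rho v\cdot\nabla v+\nabla p-\mu\Delta v=\lambda M\cdot\nabla M/4\pi,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0,
\end{cases}
\end{equation}
where the density $\rho$, the viscosity $\mu$ and the permeability $\lambda$ are positive constants. We are interested in large perturbations of the rest state $(v,M)=(0,\varpi\omega)$. Here $\omega$ is a unit vector and $\varpi>0$ is the intensity of the impressed field.

A strong field is expected to weaken the nonlinear interactions \cite{Kr}. Bardos--Sulem--Sulem \cite{BSS} confirmed this for ideal fluids in the whole space. For the viscous, non-resistive system in two dimensions, global large solutions under a strong field were constructed by Zhang \cite{Zhang} in the plane, and by Jiang--Jiang \cite{JJ2D} on the torus under a symmetry condition. In three dimensions, Chen--Zhang--Zhou \cite{CZZ} obtained global small solutions for directions satisfying the Diophantine condition
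\begin{equation}\label{dio}
|\chi\cdot\omega|\geqslant c_\omega|\chi|^{-3}\quad\text{for some }c_\omega>0\text{ and all }\chi\in\mathbb{Z}^3\setminus\{0\}.
\end{equation}
Jiang--Jiang \cite{JJ} combined \eqref{dio} with their Lagrangian description of magnetic inhibition \cite{JJinh}, and proved global existence for large perturbations under a strong field. Their result is Theorem \ref{main} below. For more recent work on the strong field regime, see \cite{JRZ}.

The mechanism behind the theorem is easy to describe. Let $\eta$ be the displacement of the particles, $u=\eta_t$, and $m$ the normalized field intensity. The energy controls $b=m\partial_\omega\eta$, so by \eqref{dio} the displacement is $O(m^{-1})$, up to a loss of three derivatives. The Lagrangian equations should therefore be almost linear. The proof in \cite{JJ} is nevertheless long. It derives two energy inequalities, and for each one the nonlinear terms are expanded and estimated separately at the orders $0$--$3$, $4$--$12$, $16$ and $17$. Zhao \cite{Zhao} later simplified the argument by means of energy estimates for the vorticity and a div--curl estimate. This gave a variant of the theorem for less regular data, and a better rate of convergence to the linearized problem.

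The purpose of this paper is to prove the theorem of \cite{JJ} without this case analysis and without vorticity estimates. We rely on three observations.
\begin{itemize}
\item The pressure solves an elliptic equation whose source is quadratic in the gradients of $(u,b)$ and contains no further factor $m$. At the highest order it is then enough to bound the $H^{16}$-norm of the nonlinearity. No cancellation of the pressure is needed there.
\item Replacing $u$ by $w=u-\nu\Delta\eta$, where $\nu=\mu/\rho$, moves the Laplacian from the equation of $u$ to that of $b$. Both dissipations come from the same elementary identity, and all the energies are sums of squares.
\item At every order $i\leqslant12$, the nonlinear terms are bounded by a \emph{single product}, in which all the coefficients are measured in the fixed norm $\|\eta\|_{H^{13}}$. The dissipation absorbs this product, because
\begin{equation}\label{idea}
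\|\eta\|_{H^{13}}\|\eta\|_{H^{i+1}}\leqslant\|\eta\|_{H^{17}}\|\eta\|_{H^{i-3}}\leqslant cm^{-1}\|\eta\|_{H^{17}}\|b\|_{H^i}.
\end{equation}
Since we allow negative indices, small values of $i$ are not exceptional.
\end{itemize}

Several ingredients are borrowed. The pressure equation is classical, and its Lagrangian form is used, for instance, in \cite[Section 2]{CHZ}. Auxiliary unknowns similar to $w$ are familiar in viscoelasticity \cite{LLZ,LeiLZ}. Closing a high-order estimate with the decay of a low-order energy is the method of Guo--Tice \cite{GT}, applied to MHD by Tan--Wang \cite{TW}. We keep this scheme, with the functionals and time weights of \cite{JJ}. Interpolation is also combined with \eqref{dio} in \cite{JJ}, term by term. Our contribution is the reduction of all the nonlinear energy estimates to the short Lemmas \ref{lem:low} and \ref{lem:high}. Apart from textbook facts, everything we use is proved below, including local existence.

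Section \ref{sec:main} contains the Lagrangian formulation and the statements. The existence theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:lin} we deduce the convergence to the linearized problem.

\section{Main results}\label{sec:main}

\subsection{Reformulation in Lagrangian coordinates}

Let $\zeta=y+\eta(y,t)$ be a flow map of $v$ with $\det\nabla\zeta=1$, and put $(u,q)=(v,p/\rho)\circ\zeta$. If $M\circ\zeta=\varpi\partial_\omega\zeta$ initially, where $\partial_\omega=\omega\cdot\nabla$, then this relation persists. With $\nu=\mu/\rho$ and $m^2=\lambda\varpi^2/4\pi\rho$, the system \eqref{mhd} becomes the problem considered in \cite{JJ}:
\begin{equation}\label{lag}
\begin{cases}
\eta_t=u,\\
u_t+\nabla_\A q-\nu\Delta_\A u=m^2\partial_\omega^2\eta,\\
\dv_\A u=0,\\
(\eta,u)|_{t=0}=(\eta^0,u^0).
\end{cases}
\end{equation}
Here $\A$ is the cofactor matrix of $I+\nabla\eta$, which equals $(\nabla\zeta)^{-\mathrm T}$ when $\det\nabla\zeta=1$. With summation over repeated indices,
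\[
\partial_j^\A:=\A_{jk}\partial_k,\quad \nabla_\A:=(\partial_1^\A,\partial_2^\A,\partial_3^\A)^{\mathrm T},\quad
\dv_\A X:=\partial_j^\A X_j,\quad \Delta_\A:=\partial_j^\A\partial_j^\A .
\]
The matrices $\tA:=\A-I$ and $\G:=\A^{\mathrm T}\A-I$ are polynomials in $\nabla\eta$ without constant term. For any $\eta$, volume preserving or not, the Piola identity $\partial_k\A_{jk}=0$ gives
\begin{equation}\label{piola}
\partial_j^\A\varphi=\partial_k(\A_{jk}\varphi),\qquad \Delta_\A\varphi=\Delta\varphi+\dv(\G\nabla\varphi).
\end{equation}

\subsection{Notations}

\begin{enumerate}
\item[(1)] Basic notations: $\langle t\rangle:=1+t$, $\mathbb{R}_0^+:=[0,\infty)$, and
\[
b:=m\partial_\omega\eta,\qquad z:=(u,b),\qquad \kappa:=1+m^{-2},\qquad \gamma:=m^{-2/3}.
\]
A superscript $0$ indicates the value at $t=0$.

\item[(2)] Norms: $\Lambda$ is the Fourier multiplier on $\mathbb{T}^3$ with symbol $\max\{1,2\pi|\chi|\}$. The space $H^s$, $s\in\mathbb{R}$, has the inner product $(\varphi,\psi)_s:=(\Lambda^s\varphi,\Lambda^s\psi)_{L^2}$ and the norm $\|\cdot\|_s$. An underlined space consists of functions of zero mean. On such functions $\Lambda^2=-\Delta$ and $\|\nabla\varphi\|_s=\|\varphi\|_{s+1}$.

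\item[(3)] Function classes:
\begin{align*}
H_1^{18}&:=\{\eta\in H^{18}\mid\det(I+\nabla\eta)=1\},\\
H_*^{18}&:=\{\eta\in H^{18}\mid y+\eta\text{ is a }C^{16}\text{-diffeomorphism of }\mathbb{R}^3\},\\
\mathcal{U}_\infty&:=\{u\mid\partial_t^ju\in C^0(\mathbb{R}_0^+,H^{17-2j})\text{ for }0\leqslant j\leqslant8,\\
&\hspace{3.4em}\partial_t^ju\in L^2(\mathbb{R}_0^+,H^{18-2j})\text{ for }0\leqslant j\leqslant9\}.
\end{align*}

\item[(4)] Functionals and parameters:
\begin{gather*}
\E_i:=\|(\nabla\eta,u,b)\|_i^2,\qquad \D_i:=\|(\nabla u,b)\|_i^2,\\
\E_H:=\E_{16}+\|\eta\|_{18}^2+\gamma\|z\|_{17}^2,\qquad \D_H:=\|z\|_{17}^2+\gamma\|u\|_{18}^2,\\
\Xi:=\sum_{j=0}^3\kappa^j\E_{4j}^0,\qquad
\vartheta:=(\E_{12}^0)^{1/8}\big(1+(\E_4^0)^{3/2}\big)\Xi^{3/8}+\E_6^0+(\E_6^0)^2.
\end{gather*}

\item[(5)] Constants: $c$ depends only on $\nu$ and $\omega$. We write $X\lesssim Y$ for $X\leqslant cY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. The symbol $\lesssim_0$ indicates an absolute constant.
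\end{enumerate}

\subsection{Existence of large perturbation solutions}

The following statement is \cite[Theorem 2.1]{JJ}.

\begin{thm}\label{main}
Let the unit vector $\omega$ satisfy \eqref{dio}. There exist $c_1\geqslant4$, $c_2>0$ and $c_3\in(0,1]$, depending only on $\nu$ and $\omega$, with the following property. Suppose that $m>0$, that $(\eta^0,u^0)\in(\uH_1^{18}\cap H_*^{18})\times\uH^{17}$ satisfies $\dv_{\A^0}u^0=0$, and that
\begin{equation}\label{strong}
\max\{K,K^2\}\leqslant c_3m,\quad\text{where }K:=\big(c_1\E_H^0e^{c_2\vartheta}\big)^{1/2}.
\end{equation}
Then \eqref{lag} has a unique global classical solution
\[
(\eta,u,q)\in C^0(\mathbb{R}_0^+,\uH_1^{18})\times\underline{\mathcal{U}}_\infty\times C^0(\mathbb{R}_0^+,\uH^{17}).
\]
For every $t\geqslant0$ we have $\eta(t)\in H_*^{18}$, together with
\begin{enumerate}
\item[(1)] the decay estimate
\begin{equation}\label{decay}
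\sum_{j=0}^3\kappa^j\Big(\langle t\rangle^{3-j}\E_{4j}+\int_0^t\langle\tau\rangle^{3-j}\D_{4j}\,\dd\tau\Big)\lesssim\Xi;
\end{equation}
\item[(2)] the stability estimates
\begin{gather}
\E_i+\int_0^t\D_i\,\dd\tau\lesssim\E_i^0\quad\text{for }0\leqslant i\leqslant12,\label{stab}\\
\E_H\lesssim\E_H^0e^{c_2\vartheta},\qquad\int_0^t\D_H\,\dd\tau\lesssim\E_H^0(1+\vartheta e^{c_2\vartheta});\label{stabH}
\end{gather}
\item[(3)] the bound $\|\eta\|_{15}\lesssim_01$ and the auxiliary estimates \eqref{add1}--\eqref{add3} below.
\end{enumerate}
\end{thm}

The auxiliary estimates are as follows. For $0\leqslant i\leqslant16$,
\begin{equation}\label{add1}
\|\tA\|_i\lesssim_0\|\eta\|_{i+1},\qquad\|\A_t\|_i\lesssim_0\|u\|_{i+1}+\|\eta\|_{i+1}\|u\|_3,
\end{equation}
and the last term can be dropped if $i\leqslant2$. For $i=1$ and $10\leqslant i\leqslant15$,
\begin{gather}
\|(\partial_\omega^2\dv\eta,\dv_{\tA}\partial_\omega^2\eta)\|_i\lesssim_0F_i,\label{add2}\\
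\|q\|_{i+2}\lesssim_0\|u\|_3\|u\|_{i+1}+m^2F_i+\|\eta\|_{i+2}\big(\|u\|_2\|u\|_3+m^2F_1\big),\label{add3}
\end{gather}
where $F_1:=\|\partial_\omega\eta\|_2\|\partial_\omega\eta\|_3+\|\eta\|_3\|\partial_\omega^2\eta\|_2$ and, for $i\geqslant10$,
\[
F_i:=\|\eta\|_3\|\partial_\omega^2\eta\|_{i+1}+\|\partial_\omega\eta\|_3\|\partial_\omega\eta\|_{i+1}
+\|\eta\|_{i+1}\big(\|\partial_\omega^2\eta\|_3+\|\partial_\omega\eta\|_3^2\big).
\]

\begin{rem}
Passing to equivalent Sobolev norms changes only the constants in the theorem. The estimate \eqref{add3} implies the pressure estimate of \cite{JJ}, which for $i\geqslant10$ has the extra term $\|u\|_2\|u\|_{i+2}$. In the arXiv text of \cite{JJ}, the norm of $\A_t$ and the left side of \eqref{add2} are printed with a square. This is a misprint, since both estimates are derived and used there in the form given above.
\end{rem}

Let us outline the proof. We write the momentum equation as
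\begin{equation}\label{force}
u_t-\nu\Delta u-m\partial_\omega b=f:=\N-\nabla q,\qquad\N:=\nu\dv(\G\nabla u)-\tA\nabla q,
\end{equation}
and assume \emph{a priori} that
\begin{equation}\label{apriori}
\sup_{0\leqslant t\leqslant T}\E_H\leqslant K^2,\qquad\max\{K,K^2\}\leqslant\delta m,
\end{equation}
with $\delta$ small. By \eqref{idea}, the energies of order at most $12$ then satisfy the same inequalities as for $f=0$. This gives \eqref{decay} and \eqref{stab}. These two estimates make the Gronwall coefficient at the highest order integrable in time, and we obtain $\E_H\leqslant K^2/4$.

\subsection{Vanishing phenomena of nonlinear interactions}

Let $\mathbb{P}$ be the Leray projection onto divergence-free fields, and let $(\eta^{\rm L},u^{\rm L})$ be the solution, given by Fourier series, of
\begin{equation}\label{linear}
\eta^{\rm L}_t=u^{\rm L},\qquad u^{\rm L}_t-\nu\Delta u^{\rm L}=m^2\partial_\omega^2\eta^{\rm L},\qquad
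(\eta^{\rm L},u^{\rm L})|_{t=0}=(\mathbb{P}\eta^0,\mathbb{P}u^0).
\end{equation}
Write $\E_i^{\rm d}$ and $\D_i^{\rm d}$ for the functionals $\E_i$ and $\D_i$ of $(\eta-\eta^{\rm L},u-u^{\rm L})$. Our proof has the following by-product.

\begin{thm}\label{second}
In the setting of Theorem \ref{main}, let $\varepsilon:=(K+K^2)/m$. Then, for all $t\geqslant0$,
\begin{gather}
\E_i^{\rm d}+\int_0^t\D_i^{\rm d}\,\dd\tau\lesssim\varepsilon^2\E_i^0\quad\text{for }0\leqslant i\leqslant12,\label{err1}\\
\sum_{j=0}^3\kappa^j\Big(\langle t\rangle^{3-j}\E^{\rm d}_{4j}+\int_0^t\langle\tau\rangle^{3-j}\D^{\rm d}_{4j}\,\dd\tau\Big)\lesssim\varepsilon^2\Xi.\label{err2}
\end{gather}
\end{thm}

\begin{rem}
For bounded $K$ and $m\to\infty$, both right sides are $O(m^{-2})$, compared with $O(m^{-1})$ in \cite[Theorem 2.2]{JJ}. The improvement to $O(m^{-2})$ without time weights is due to Zhao \cite{Zhao}, who works at lower regularity and obtains $O(m^{-3/2})$ with time weights. In Section \ref{sec:lin}, the projection $\mathbb{P}$ plays the role of the curl in \cite{Zhao}.
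\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By a \emph{solution on $[0,T]$} we mean a solution of \eqref{lag} with
\[
\eta\in C^0([0,T],\uH_1^{18}),\qquad u,q\in C^0([0,T],\uH^{17}),\qquad u\in L^2((0,T),H^{18}).
\]
In Subsections \ref{ss:energy} and \ref{ss:stab}, the number $K>0$ in \eqref{apriori} is arbitrary, and $\delta\in(0,1]$ is small in terms of $\nu$ and $\omega$ only. We fix $K$ in Subsection \ref{ss:end}.

\subsection{Energy estimates}\label{ss:energy}

We begin with the calculus inequalities. All Sobolev indices are integers between $-3$ and $18$.

\begin{lem}
The following inequalities hold.
\begin{enumerate}
\item[(1)] If $\varphi$ has zero mean, then
\begin{equation}\label{poin}
\|\varphi\|_{s-3}\lesssim\|\partial_\omega\varphi\|_s.
\end{equation}
\item[(2)] If $0\leqslant\sigma\leqslant1$, then $\|\varphi\|_{(1-\sigma)r+\sigma s}\leqslant\|\varphi\|_r^{1-\sigma}\|\varphi\|_s^\sigma$. Consequently,
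\begin{equation}\label{swap}
\|\varphi\|_j\|\varphi\|_k\leqslant\|\varphi\|_r\|\varphi\|_s\quad\text{if }j,k\in[r,s]\text{ and }j+k=r+s.
\end{equation}
\item[(3)] We have
\begin{align}
\|\varphi\psi\|_s&\lesssim_0\|\varphi\|_2\|\psi\|_s+\|\varphi\|_s\|\psi\|_2&&\text{for }s\geqslant0,\label{tame}\\
\|\varphi\psi\|_s&\lesssim_0\|\varphi\|_r\|\psi\|_s&&\text{for }r\geqslant2,\ |s|\leqslant r.\label{mult}
\end{align}
\item[(4)] Let $P$ be a fixed polynomial with $P(0)=0$, and let $\|\eta\|_3\leqslant1$. Then $\|P(\nabla\eta)\|_s\lesssim_0\|\eta\|_{s+1}$ for $s\geqslant0$, and
\begin{align}
\|P(\nabla\eta)\psi\|_s&\lesssim_0\|\eta\|_{13}\|\psi\|_s&&\text{for }-1\leqslant s\leqslant12,\label{M1}\\
\|P(\nabla\eta)\psi\|_s&\lesssim_0\|\eta\|_3\|\psi\|_s+\|\eta\|_{s+1}\|\psi\|_2&&\text{for }s\geqslant0.\label{M2}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
On the Fourier side, (1) is the condition \eqref{dio}, as observed in \cite{CZZ}, and the first inequality in (2) is H\"older's inequality. Multiplying its instances for $\sigma$ and $1-\sigma$ gives \eqref{swap}. The estimate \eqref{tame} is Moser's inequality \cite[Chapter 13, Section 3]{Taylor} combined with $H^2\subset L^\infty$. Hence multiplication by $\varphi\in H^r$ is bounded on $L^2$ and on $H^r$, and \eqref{mult} follows by interpolation and duality. Repeated use of (3) gives (4).
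\end{proof}

The next lemma does not require $\det\nabla\zeta=1$.

\begin{lem}\label{lem:ell}
There is an absolute constant $\delta_0\in(0,1]$ such that, if $\eta\in H^{18}$ and $\|\eta\|_{13}\leqslant\delta_0$, then $\Delta_\A:\uH^{s+1}\to\uH^{s-1}$ is invertible for $0\leqslant s\leqslant16$, and
\[
\|\Delta_\A^{-1}h\|_{s+1}\lesssim_0
\begin{cases}
\|h\|_{s-1}&\text{for }0\leqslant s\leqslant12,\\
\|h\|_{s-1}+\|\eta\|_{s+1}\|h\|_1&\text{for }2\leqslant s\leqslant16.
\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{piola}, every $\varphi\in\uH^{s+1}$ satisfies $\|\varphi\|_{s+1}\leqslant\|\Delta_\A\varphi\|_{s-1}+\|\G\nabla\varphi\|_s$. The first bound follows from \eqref{M1} by absorption. The second follows from \eqref{M2} and the first bound with $s=2$. These bounds are uniform along the path $\sigma\eta$, $0\leqslant\sigma\leqslant1$, so the method of continuity gives the invertibility.
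\end{proof}

We now draw the consequences of incompressibility.

\begin{lem}\label{lem:q}
A solution with $\|\eta\|_{13}\leqslant\delta_0$ satisfies
\begin{align}
\|\dv a\|_i&\lesssim_0\|\eta\|_{13}\|a\|_{i+1},\quad a\in\{\eta,u,b\},&&-1\leqslant i\leqslant12,\label{div}\\
\|q\|_{i+1}&\lesssim_0\|z\|_{13}\|z\|_i,&&0\leqslant i\leqslant12,\label{qlow}\\
\|q\|_{i+2}&\lesssim_0\sum_{a\in\{u,b\}}\|a\|_3\big(\|a\|_{i+1}+\|\eta\|_{i+2}\|a\|_2\big),&&1\leqslant i\leqslant15.\label{qhigh}
\end{align}
\end{lem}

\begin{proof}
Let $\partial$ stand for $\partial_t$ or $m\partial_\omega$, so that $a=\partial\eta$ is $u$ or $b$. Jacobi's formula gives $\dv_\A a=\partial\det\nabla\zeta=0$, that is, $\dv a=-\tA_{jk}\partial_ka_j$. Expanding $\det(I+\nabla\eta)=1$ shows that $\dv\eta$ is a sum of quadratic and cubic monomials in $\nabla\eta$. Thus \eqref{div} follows from \eqref{M1}.

Differentiating $\A=(\nabla\zeta)^{-\mathrm T}$ gives $[\partial,\partial_j^\A]=-(\partial_j^\A a_k)\partial_k^\A$. Applying $\partial$ to $\dv_\A a=0$, we therefore find $\dv_\A\partial^2\eta=\partial_j^\A a_k\,\partial_k^\A a_j$. The operators $\partial_j^\A$ are the Eulerian derivatives and commute with each other, so $\dv_\A\Delta_\A u=0$. Hence $\dv_\A$ of the momentum equation reads
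\begin{equation}\label{pressure}
\Delta_\A q=h:=\partial_j^\A b_k\,\partial_k^\A b_j-\partial_j^\A u_k\,\partial_k^\A u_j .
\end{equation}
By \eqref{mult} and \eqref{M1}, we have $\|h\|_{i-1}\lesssim_0\|z\|_{13}\|z\|_i$ for $0\leqslant i\leqslant12$, and Lemma \ref{lem:ell} yields \eqref{qlow}.

Next, \eqref{piola} and \eqref{M2} give $\|\nabla_\A a\|_i\lesssim_0\|a\|_{i+1}+\|\eta\|_{i+2}\|a\|_2$. By \eqref{tame}, $\|h\|_i$ is then bounded by the right side of \eqref{qhigh}. In particular, $\|h\|_1\lesssim_0\sum_a\|a\|_3\|a\|_2$. Lemma \ref{lem:ell} with $s=i+1$ now yields \eqref{qhigh}.
\end{proof}

Set $w:=u-\nu\Delta\eta$. Since $\eta_t=u$, the equation \eqref{force} can be put in either of the forms
\[
\begin{cases}
u_t-\nu\Delta u=m\partial_\omega b+f,\\
b_t=m\partial_\omega u,
\end{cases}
\qquad\qquad
\begin{cases}
w_t=m\partial_\omega b+f,\\
b_t-\nu\Delta b=m\partial_\omega w.
\end{cases}
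\]
As $\partial_\omega$ is skew-adjoint, it follows that
\begin{align}
\frac12\frac{\dd}{\dd t}\|(u,b)\|_s^2+\nu\|u\|_{s+1}^2&=(f,u)_s\quad\text{for }s\leqslant17,\label{id1}\\
\frac12\frac{\dd}{\dd t}\|(w,b)\|_s^2+\nu\|b\|_{s+1}^2&=(f,w)_s\quad\text{for }s\leqslant16.\label{id2}
\end{align}
Indeed, these identities hold for each Fourier mode, and they can be summed after integration in time because $f\in L^2((0,T),H^{16})$. We define
\[
E_i:=\|z\|_i^2+\|(w,b)\|_{i-1}^2,\qquad E_H:=\|z\|_{16}^2+\|(w,b)\|_{16}^2+\gamma\|z\|_{17}^2 .
\]
Since $\|w-u\|_{s-1}=\nu\|\eta\|_{s+1}$, we have $E_i\simeq\E_i$ and $E_H\simeq\E_H$.

Under the assumption \eqref{apriori}, the inequality \eqref{poin} gives
\begin{equation}\label{small}
\|\eta\|_{13}\lesssim m^{-1}\|b\|_{16}\leqslant K/m\leqslant\delta,
\end{equation}
so the preceding lemmas apply. Here are the two nonlinear estimates.

\begin{lem}\label{lem:low}
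If \eqref{apriori} holds with $\delta$ small, then
\begin{equation}\label{low}
\frac{\dd}{\dd t}E_i+\nu\D_i\leqslant0\quad\text{for }0\leqslant i\leqslant12.
\end{equation}
\end{lem}

\begin{proof}
Add \eqref{id1} with $s=i$ to \eqref{id2} with $s=i-1$. With $V:=u+\Lambda^{-2}w=u+\Lambda^{-2}u+\nu\eta$, we get
\begin{equation}\label{idlow}
\frac12\frac{\dd}{\dd t}E_i+\nu\D_i=(f,V)_i=(\N,V)_i+(q,\dv V)_i .
\end{equation}
By \eqref{M1} and \eqref{div},
\begin{equation}\label{N}
\|\N\|_{i-1}\lesssim\|\eta\|_{13}\big(\|u\|_{i+1}+\|q\|_i\big),\qquad
\|\dv V\|_i\lesssim\|\eta\|_{13}\|(u,\eta)\|_{i+1}.
\end{equation}
Therefore
\[
|(f,V)_i|\lesssim\big(\|u\|_{i+1}+\|q\|_i\big)\cdot\big(\|\eta\|_{13}\|u\|_{i+1}+\|\eta\|_{13}\|\eta\|_{i+1}\big).
\]
The first factor is at most $c(1+K)\D_i^{1/2}$ by \eqref{qlow}. The second is at most $cKm^{-1}\D_i^{1/2}$, by \eqref{small} and because \eqref{swap} and \eqref{poin} give
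\[
\|\eta\|_{13}\|\eta\|_{i+1}\leqslant\|\eta\|_{17}\|\eta\|_{i-3}\lesssim Km^{-1}\|b\|_i .
\]
Thus $|(f,V)_i|\lesssim(K+K^2)m^{-1}\D_i\leqslant2\delta\D_i$, which is absorbed in \eqref{idlow}.
\end{proof}

\begin{lem}\label{lem:high}
Let $Y:=\|z\|_3+\|z\|_3^2$. If \eqref{apriori} holds with $\delta$ small, then
\begin{equation}\label{high}
\frac{\dd}{\dd t}E_H+\nu\D_H\leqslant c\,\Gamma E_H,\quad\text{where }\Gamma:=Y+\gamma Y^2+\gamma^{-1}\|\eta\|_3^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{M2}, and then \eqref{qhigh} with $i=1$ and $i=15$,
\begin{align*}
\|f\|_{16}&\lesssim\|\eta\|_3\|u\|_{18}+\|\eta\|_{18}\|u\|_3+\|q\|_{17}+\|\eta\|_{17}\|q\|_3\\
&\lesssim\|\eta\|_3\|u\|_{18}+YE_H^{1/2}.
\end{align*}
Add \eqref{id1} and \eqref{id2} with $s=16$ to $\gamma$ times \eqref{id1} with $s=17$. Since $\gamma\|u\|_{18}^2\leqslant\D_H$, we obtain
\begin{align*}
\frac12\frac{\dd}{\dd t}E_H+\nu\D_H&\leqslant\|f\|_{16}\big(2E_H^{1/2}+\gamma\|u\|_{18}\big)\\
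&\lesssim\|\eta\|_3\D_H+\big(\gamma^{-1/2}\|\eta\|_3+\gamma^{1/2}Y\big)(E_H\D_H)^{1/2}+YE_H .
\end{align*}
We conclude by \eqref{small} and Young's inequality.
\end{proof}

\subsection{Stability estimates}\label{ss:stab}

We continue to assume \eqref{apriori}. Integrating \eqref{low} gives \eqref{stab}.

Let $J_j$ be the $j$-th summand in \eqref{decay}, and put $J_4:=0$. By \eqref{poin}, $E_{4j}\lesssim\kappa\D_{4j+4}$. Multiplying \eqref{low} with $i=4j$ by $\kappa^j\langle t\rangle^{3-j}$ and integrating, we find
\begin{equation}\label{induct}
J_j\lesssim\kappa^j\E_{4j}^0+(3-j)\kappa^j\int_0^t\langle\tau\rangle^{2-j}E_{4j}\,\dd\tau\lesssim\kappa^j\E_{4j}^0+J_{j+1}.
\end{equation}
Taking $j=3,2,1,0$ in turn proves \eqref{decay}.

It remains to integrate the three terms of $\Gamma$. By interpolation, \eqref{decay} and \eqref{stab},
\[
\|z\|_3\leqslant\E_0^{3/8}\E_{12}^{1/8}\lesssim\langle t\rangle^{-9/8}\,\Xi^{3/8}(\E_{12}^0)^{1/8}.
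\]
We also have $\|z\|_3^2\leqslant\min\{\E_6,\D_6\}$, so \eqref{stab} yields
\[
\int_0^TY\,\dd\tau\lesssim\vartheta,\qquad\int_0^T\gamma Y^2\,\dd\tau\lesssim\gamma\big(\E_6^0+(\E_6^0)^2\big)\leqslant2+\vartheta .
\]
In the last step we used $\gamma\leqslant1$ if $m\geqslant1$, and $\E_6^0\leqslant K^2\leqslant m^2$ if $m<1$. Finally, by \eqref{poin} and \eqref{stab},
\[
\int_0^T\gamma^{-1}\|\eta\|_3^2\,\dd\tau\lesssim m^{-4/3}\int_0^T\D_6\,\dd\tau\lesssim\frac{K^2}{m^{4/3}}=\Big(\frac Km\cdot\frac{K^2}m\Big)^{2/3}\leqslant1 .
\]
Hence $\int_0^T\Gamma\,\dd\tau\lesssim1+\vartheta$. We apply Gronwall's lemma to \eqref{high} and conclude that there are $\delta_1\in(0,1]$, $c_1\geqslant4$ and $c_2>0$, depending only on $\nu$ and $\omega$, such that \eqref{apriori} with $\delta\leqslant\delta_1$ implies \eqref{decay}, \eqref{stab} and
\begin{equation}\label{closed}
\E_H+\int_0^t\D_H\,\dd\tau\leqslant\frac{c_1}4\E_H^0e^{c_2\vartheta}\quad\text{on }[0,T].
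\end{equation}
Since $e^x\leqslant1+xe^x$ for $x\geqslant0$, this contains \eqref{stabH}. All the \emph{a priori} estimates are now established.

\subsection{Proof of Theorem \ref{main}}\label{ss:end}

The remaining steps are routine. We first construct local solutions.

\begin{pro}\label{pro:local}
There is $\delta_2=\delta_2(\nu)\in(0,\delta_0/2]$ with the following property. Let $R>0$, and let $(\eta^0,u^0)\in\uH_1^{18}\times\uH^{17}$ satisfy
\[
\dv_{\A^0}u^0=0,\qquad\|\eta^0\|_{13}\leqslant\delta_2,\qquad\|\eta^0\|_{18}+\|u^0\|_{17}\leqslant R .
\]
Then \eqref{lag} has a solution on $[0,T]$ for some $T=T(R,m,\nu)>0$. Any other solution with these data agrees with it near $t=0$.
\end{pro}

\begin{proof}
For $(\eta,u)\in H^{18}\times H^{17}$ with $\|\eta\|_{13}\leqslant\delta_0$, let $\dot\A$ be the derivative of $\A$ with respect to $\eta$ in the direction $u$, and define
\[
Q(\eta,u):=\Delta_\A^{-1}\big(\dv_{\dot\A}u+m^2\dv_\A\partial_\omega^2\eta+\nu(\dv_\A\Delta_\A-\Delta_\A\dv_\A)u\big).
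\]
The expression in parentheses has zero mean by the Piola identity. The third derivatives of $u$ cancel in it, so it is a polynomial in derivatives of $\eta$ of order at most three and of $u$ of order at most two. All of these lie in the algebra $H^{15}$. By Lemma \ref{lem:ell} and the resolvent identity, $Q$ is bounded and Lipschitz on bounded sets, with values in $\uH^{17}$.

The first two equations of \eqref{lag} imply
\[
(\partial_t-\nu\Delta_\A)\dv_\A u=\Delta_\A(Q-q).
\]
Thus $\dv_\A u=0$ forces $q=Q$. Conversely, if $q=Q$, then $\|\dv_\A u\|_0$ is non-increasing and hence zero, and then $\partial_t\det\nabla\zeta=\dv_\A u=0$. So, as long as $\|\eta\|_{13}\leqslant\delta_0$, the problem \eqref{lag} is equivalent to
\[
u_t-\nu\Delta u=N(u):=\nu\dv(\G\nabla u)+m^2\partial_\omega^2\eta-\nabla_\A Q(\eta,u),\qquad u|_{t=0}=u^0,
\]
where $\eta=\eta^0+\int_0^tu\,\dd\tau$.

Let $X:=C^0([0,T],\uH^{17})\cap L^2((0,T),H^{18})$, with the sum of the two norms. Let $\Psi(u)$ solve the heat equation with source $N(u)$ and initial value $u^0$. The source has zero mean, so for some $c_*=c_*(\nu)\geqslant1$,
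\[
\|\Psi(u)\|_X\leqslant c_*\big(\|u^0\|_{17}+\|N(u)\|_{L^2H^{16}}\big).
\]
On the ball $\|u\|_X\leqslant2c_*R$ we have $\|\eta-\eta^0\|_{18}\leqslant\delta_2$ if $T$ is small. For $u$ and $\bar u$ in this ball, \eqref{M2} and the Lipschitz property of $Q$ give
\[
\|N(u)-N(\bar u)\|_{16}\lesssim_0\nu\delta_2\|u-\bar u\|_{18}+C\big(\|u-\bar u\|_{17}+(1+\|\bar u\|_{18})\|\eta-\bar\eta\|_{18}\big),
\]
where $C=C(R,m,\nu)$. Moreover, $\|\eta-\bar\eta\|_{18}\leqslant\sqrt T\|u-\bar u\|_X$ and $\|N(0)\|_{16}\leqslant C$. If we choose first $\delta_2$ and then $T$ small, $\Psi$ has Lipschitz constant at most $1/4$ and $\|\Psi(0)\|_X\leqslant3c_*R/2$. Hence $\Psi$ is a contraction of the ball. Any other solution lies in the ball once $T$ is reduced, which gives the uniqueness.
\end{proof}

\emph{Global existence and uniqueness.} Let $K$ be defined by \eqref{strong}. If $K=0$, the solution is zero, so assume $K>0$. When $\E_H\leqslant K^2$, we have $\|\eta\|_{13}\lesssim K/m$ and $\|\eta\|_{15}^2\leqslant\|\eta\|_{13}\|\eta\|_{17}\lesssim K^2/m$. We may thus fix $c_3\leqslant\delta_1$ so small that \eqref{strong} and $\E_H\leqslant K^2$ imply
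\begin{equation}\label{final}
\|\eta\|_{13}\leqslant\delta_2,\qquad\|\nabla\eta\|_{L^\infty}\leqslant1/2,\qquad\|\eta\|_{15}\leqslant1 .
\end{equation}
Proposition \ref{pro:local} with $R=(1+m^{1/3})K$ then continues the solution, uniquely and by a fixed time, from every instant at which $\E_H\leqslant K^2$. The function $\E_H$ is continuous and $\E_H^0\leqslant K^2/4$. At a first time with $\E_H=K^2$, the estimate \eqref{closed} would give $\E_H\leqslant K^2/4$, so there is no such time. The solution is therefore global and unique, and \eqref{decay}--\eqref{stabH}, \eqref{closed} and \eqref{final} hold for all $t\geqslant0$.

By \eqref{final}, the map $y\mapsto x-\eta(y,t)$ is a contraction for each $x\in\mathbb{R}^3$, so $\zeta(\cdot,t)$ is bijective. The embedding $H^{18}\subset C^{16}$ and the inverse function theorem give $\eta(t)\in H_*^{18}$.

\emph{Time derivatives.} Let $\mathcal{C}_i^r$, respectively $\mathcal{L}_i^r$, consist of the functions $\varphi$ such that $\partial_t^j\varphi:\mathbb{R}_0^+\to H^{r-2j}$ is bounded and continuous, respectively square integrable, for $0\leqslant j\leqslant i$. For $i\leqslant8$ and $r\in\{16,17\}$, multiplication by an element of $\mathcal{C}_i^r$ preserves both spaces. This follows from Leibniz's rule and \eqref{mult}, because the smoother factor in each term lies in $H^8$.

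We know that $u\in\mathcal{C}_i^{17}\cap\mathcal{L}_i^{18}$ for $i=0$. Suppose that this holds for some $i\leqslant8$. Then $\eta_t=u$ and \eqref{closed} give $\nabla\eta\in\mathcal{C}_i^{17}$ and $b\in\mathcal{C}_i^{17}\cap\mathcal{L}_i^{17}$, so $h\in\mathcal{C}_i^{16}\cap\mathcal{L}_i^{16}$ in \eqref{pressure}. Since $\nabla\eta\in C^i(\mathbb{R}_0^+,H^2)$, the operator $\Delta_\A:\uH^1\to\uH^{-1}$ and its inverse are $C^i$ in time, and
\[
\Delta_\A\partial_t^jq=\partial_t^jh-\sum_{l<j}\binom jl\dv\big(\partial_t^{j-l}\G\,\nabla\partial_t^lq\big)\quad\text{for }j\leqslant i .
\]
Lemma \ref{lem:ell} with $s=16-2j$, used for $j=0,\ldots,i$ in turn, gives $\nabla q\in\mathcal{C}_i^{16}\cap\mathcal{L}_i^{16}$. By \eqref{force}, $u_t\in\mathcal{C}_i^{15}\cap\mathcal{L}_i^{16}$, and so $u\in\mathcal{C}_{i+1}^{17}\cap\mathcal{L}_{i+1}^{18}$. By induction, $u\in\underline{\mathcal{U}}_\infty$.

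\emph{Auxiliary estimates.} Let $P$ denote polynomials with $P(0)=0$. The entries of $\tA$ have the form $P(\nabla\eta)$. Those of $\A_t$ are linear combinations of terms $\nabla u$ and $P(\nabla\eta)\nabla u$. Since $\dv\eta$ is a sum of quadratic and cubic monomials in $\nabla\eta$, both functions in \eqref{add2} are linear combinations of terms
\[
P(\nabla\eta)\nabla\partial_\omega^2\eta,\qquad\nabla\partial_\omega\eta\,\nabla\partial_\omega\eta,\qquad
P(\nabla\eta)\nabla\partial_\omega\eta\,\nabla\partial_\omega\eta .
\]
Hence \eqref{add1} and \eqref{add2} follow from \eqref{mult} with $r=2$ when $i\leqslant2$, and from \eqref{tame} and \eqref{M2} otherwise. Finally, \eqref{add3} follows from \eqref{qhigh}, because $\|b\|_3\|b\|_{i+1}\leqslant m^2F_i$. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{second}}\label{sec:lin}

We may assume $K>0$. Split the error as
\[
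(\eta-\eta^{\rm L},u-u^{\rm L})=(I-\mathbb{P})(\eta,u)+(\hat\eta,\hat u),\qquad
(\hat\eta,\hat u):=(\mathbb{P}\eta-\eta^{\rm L},\mathbb{P}u-u^{\rm L}).
\]
For $a\in\{\eta,u,b\}$ and $0\leqslant k\leqslant13$, the estimates \eqref{div} and \eqref{small} give
\[
\|(I-\mathbb{P})a\|_k=\|\dv a\|_{k-1}\lesssim\varepsilon\|a\|_k .
\]
So the first part of the error satisfies \eqref{err1} and \eqref{err2}, by \eqref{stab} and \eqref{decay}.

The second part has zero initial data, and solves the linear equation in \eqref{force} with $\mathbb{P}\N$ in place of $f$. We mark its functionals with a hat. Put $\beta:=\|b\|_{16}/K$. By \eqref{closed}, $\beta\leqslant1$ and $\int_0^\infty\beta^2\,\dd\tau\leqslant1$. By \eqref{N}, \eqref{qlow} and \eqref{small}, we have $\|\N\|_{i-1}\lesssim\varepsilon\beta\D_i^{1/2}$ for $0\leqslant i\leqslant12$. The first equality in \eqref{idlow} now gives
\[
\frac12\frac{\dd}{\dd t}\hat E_i+\nu\hat\D_i\leqslant c\,\varepsilon\beta\D_i^{1/2}\big(\hat\D_i^{1/2}+\hat E_i^{1/2}\big),
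\]
and hence
\[
\frac{\dd}{\dd t}\hat E_i+\nu\hat\D_i\leqslant c\,\varepsilon^2\D_i+c\beta^2\hat E_i .
\]
Gronwall's lemma and \eqref{stab} yield \eqref{err1}. If we first take $i=4j$ and multiply by $\kappa^j\langle t\rangle^{3-j}$, we obtain, as in \eqref{induct},
\[
\hat J_j\lesssim\varepsilon^2J_j+\hat J_{j+1}\quad\text{for }0\leqslant j\leqslant3,\qquad\hat J_4:=0 .
\]
Together with \eqref{decay}, this yields \eqref{err2}. \qed

\end{document}
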